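\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\M}{\mathfrak M}
\newcommand{\bK}{\mathbf K}
\newcommand{\roi}{\mathcal O}
\newcommand{\rat}{\mathrm{rat}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}
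\title{Pro-excision sequences of one-dimensional rings\\ in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morrow proved that the relative pro-excision sequence in the $K$-theory of a one-dimensional semi-local ring breaks into short exact sequences if the ring contains a field, and he suspected that this hypothesis is unnecessary. We show that it cannot be dropped, and we find, in every degree, exactly which residue fields allow it to be dropped for Henselian rings. In even degrees they are the algebraic extensions of $\F_p$. In odd degrees they are the fields over which the Cartier operator is locally finite. For perfect residue fields we also answer the question without the Henselian hypothesis.
\end{abstract}

\section*{Introduction}
Call a ring $A$ \emph{admissible} if it is Noetherian, reduced, semi-local and of dimension one, and its normalisation $\tilde A$ is finite over it. For a semi-local ring $R$ with Jacobson radical $\m$, let $\bK_n(R)$ be the pro abelian group $\{K_n(R/\m^r,\m/\m^r)\}_r$. An admissible ring has a long exact pro-excision sequence \cite[Ex.~1.8]{Mo}, \cite[Cor.~0.4]{Mo3}
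\[\cdots\to K_n(A,\m)\to\bK_n(A)\oplus K_n(\tilde A,\M)\to\bK_n(\tilde A)\to\cdots,\tag{MV}\]
in which $\M$ is the radical of $\tilde A$. It breaks into short exact sequences if and only if the following holds for every $n$:
\[K_n(A,\m)\to K_n(A/\m^r,\m/\m^r)\oplus K_n(\tilde A,\M)\quad\text{is injective for }r\gg0.\tag{I$_n$}\]
This is automatic for $n\le1$.

The main theorem of M.~Morrow's paper \cite[Thm.~0.1]{Mo} says that (I$_n$) holds for all $n$ when $A$ contains a field. It followed results in characteristic zero by A.~Krishna \cite{Kr} and Morrow \cite{Mo2}, and these authors later obtained analogues for $\Q$-algebras of higher dimension \cite{KM}. Morrow suspected that the theorem remains true in mixed characteristic. As evidence he proved the non-relative form of (I$_n$) for reduced finite flat $\Z_p$-algebras, when $n$ is odd or equal to $2$ \cite[\S\S3.2--3.3]{Mo}.

We will see that the answer depends on the residue field and on the parity of $n$. Let $k$ be a field of characteristic $p$. If $[k:k^p]\le p$, then all $1$-forms over $k$ are closed, so the Cartier operator $C$ is an endomorphism of $\Omega^1_k$. We say that $k$ is \emph{Cartier-finite} if $[k:k^p]\le p$ and, for every finite extension $k'/k$, every element of $\Omega^1_{k'}$ has a finite orbit under $C$. Perfect fields and fields of transcendence degree one over $\F_p$ are Cartier-finite, whereas $\F_p((t))$ is not.

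\begin{theorem}\label{main}
Let $k$ be any field of characteristic $p>0$, and let $n\ge2$. The following are equivalent:
\begin{enumerate}
\item \textup{(I$_n$)} holds for every Henselian admissible local ring with residue field $k$.
\item \textup{(I$_n$)} holds for every complete, $\Z_p$-flat, admissible local ring with residue field $k$.
\item Either $n$ is even and $k$ is algebraic over $\F_p$, or $n$ is odd and $k$ is Cartier-finite.
\end{enumerate}
In particular, \textup{(MV)} breaks into short exact sequences for all Henselian admissible local rings with residue field $k$ if and only if $k$ is algebraic over $\F_p$.
\end{theorem}

The two conditions in (iii) are parallel, since $k$ is algebraic precisely when Frobenius has finite orbits on $\Omega^0_k=k$. Unlike in equal characteristic, the Henselian hypothesis matters:

\begin{theorem}\label{second}
\begin{enumerate}
\item If $A$ is any admissible ring with perfect residue fields, then \textup{(I$_n$)} holds for all odd $n$.
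\item For every field $k$ of characteristic $p>0$ and every even $n\ge2$, there is an admissible local ring with residue field $k$ for which \textup{(I$_n$)} fails.
\item Let $A$ be an admissible local ring with finite residue field. There is a local, essentially \'etale $A$-algebra $A'$ with the same residue field for which \textup{(MV)} breaks into short exact sequences in all degrees at once.
\end{enumerate}
\end{theorem}

For the sequence as a whole, these theorems settle Morrow's question for every residue field. For individual degrees one case is left undecided: odd $n\ge3$, for non-Henselian rings whose residue field is Cartier-finite but imperfect.

We now describe the proofs. Section \ref{s1} reduces the problem to discrete valuation rings $V$. When $V$ is complete, the question becomes whether the $p$-power torsion of $K_n(V,\m)$ has finite exponent.

Section \ref{s2} contains the counterexamples. Integral classes die in the relevant Galois cohomology group once all algebraic constants are adjoined. This is a weight argument of the kind used by A.~Suslin \cite{Su2} to study torsion in $K_2$. On the other hand, C.~Soul\'e's construction by norms from the cyclotomic tower \cite{So} gives classes modulo arbitrarily high powers of $p$. We show that these survive, using a symbol with values in differential forms which is a variant of the usual one for $K_2$ of the dual numbers.

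Section \ref{s3} proves the positive half of theorem \ref{main}. We first find, inside any $p$-adic field, a single number field whose $K$-groups generate the local Galois cohomology in all weights $\ge2$. The method, killing a Selmer group by twisting with a character of order $p$, is modelled on that of B.~Mazur and K.~Rubin \cite{MR}. In weight two the conclusion amounts to A.~Merkurjev's theorem \cite{Me}; for the problem in higher weights see \cite[\S VI.7]{We} and \cite[Lem.~4.9]{HS}. The even degrees follow quickly. For the odd degrees we show that Cartier-finiteness forces $\Frac V$ to have $p$-cohomological dimension at most one after adjoining $\overline\Q_p$. This expresses the torsion in terms of constants, where it can be bounded. Theorem \ref{second} is proved in section \ref{s4}.

\subsection*{Notation, conventions, etc.}
Rings are commutative. We put $D=\Q_p/\Z_p$, and $X\{p\}$ is the $p$-power torsion of an abelian group $X$. The absolute Galois group of a field $F$ is $G_F$, and $\kappa$ is the $p$-adic cyclotomic character. We fix compatible primitive $p^m$-th roots of unity $\zeta_m$. Over fields containing $\zeta_1$ we drop Tate twists modulo $p$, and we identify $H^a(F,\Z/p)$ with $K_a(F)/p$ for $a=1,2$ (Kummer, Merkurjev--Suslin). If $F\supseteq\Q_p$, then $F^c$ denotes the compositum $F\overline\Q_p$. For a semi-local ring $R$ with radical $\m$ we set
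\[Q_n(R)=\Coker\big(K_n(R,\m)\to\bK_n(R)\big).\]

\section{Reduction to discrete valuation rings}\label{s1}
Morrow deduces his theorem from the vanishing of $Q_n(B)$ for one-dimensional normal semi-local rings $B$ containing a field \cite[Cor.~2.6]{Mo}. We begin by observing that some such vanishing is also necessary.

\begin{lemma}\label{reduce}
\begin{enumerate}
\item If $A$ is admissible and $Q_{n+1}(\tilde A)=0$, then \textup{(I$_n$)} holds.
\item Let $(V,\m)$ be a discrete valuation ring whose residue field is a finite extension of $k$, and suppose $Q_{n+1}(V)\ne0$. Then, for $s\gg0$, \textup{(I$_n$)} fails for
\[A_s=\{(x,y)\in V\times V: x\equiv y\bmod\m^s,\ \ x\bmod\m\in k\}.\]
This is an admissible local ring with residue field $k$, and it is complete if $V$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
By (MV), condition (I$_n$) is equivalent to the surjectivity of
\[\bK_{n+1}(A)\oplus K_{n+1}(\tilde A,\M)\to\bK_{n+1}(\tilde A).\]
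This gives (i). In (ii), the ring $V\times V$ is finite and birational over $A_s$, so the last sentence follows from the Eakin--Nagata theorem. Let $X_s$ be the cokernel of $K_{n+1}(V,\m)\to K_{n+1}(V/\m^s,\m/\m^s)$. By hypothesis, $\bK_{n+1}(V)\to X_s$ is non-zero for $s\gg0$. The difference of the two projections is then a non-zero map $\bK_{n+1}(V\times V)\to X_s$. It kills $K_{n+1}(V\times V,\m\times\m)$. It also kills $\bK_{n+1}(A_s)$, because the two maps $A_s\to V/\m^s$ coincide.
\end{proof}

We will use the following theorems.
\begin{itemize}
\item[(K1)] If $p$ and the ideal $I$ are nilpotent in a ring $R$, then each $K_n(R,I)$ is killed by a power of $p$ \cite[Thm.~A]{GH2}.
\item[(K2)] If $V$ is a complete discrete valuation ring of mixed characteristic $(0,p)$, then $K_n(V;\Z/p^s)\to\{K_n(V/\m^r;\Z/p^s)\}_r$ is an isomorphism of pro abelian groups. This is the continuity theorem of Suslin and Panin; see \cite[\S3]{GH1}, and also \cite[Thm.~5.22]{CMM}.
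\item[(K3)] If $k$ is a field of characteristic $p$, then $K_n(k;\Z/p^s)=K_n(k)/p^s=K^M_n(k)/p^s$ \cite{GL}, and $K_n^M(k)/p$ embeds in $\Omega^n_k$ \cite[\S2]{BK}.
\end{itemize}

\begin{proposition}\label{cont}
Let $(V,\m)$ be a discrete valuation ring of mixed characteristic $(0,p)$, with residue field $k$.
\begin{enumerate}
\item The map $K_n(V/\m^r,\m/\m^r)\to K_n(V/\m^r)$ is injective.
\item If $V$ is Henselian, then $Q_n(V)=Q_n(\widehat V)$.
\item If $V$ is complete, then $\bK_n(V)\cong\{K_n(V,\m;\Z/p^s)\}_s$, compatibly with the maps from $K_n(V,\m)$. Moreover, $Q_{n+1}(V)=0$ if and only if $K_n(V,\m)\{p\}$ has finite exponent.
\end{enumerate}
\end{proposition}
\begin{proof}
(i): The cokernel of $K_{n+1}(V/\m^r)\to K_{n+1}(k)$ is killed by a power of $p$, by (K1). Since symbols lift, it vanishes by (K3).

(ii): By N\'eron desingularisation, any class in $K_n(\widehat V)$ comes from a smooth $V$-algebra $S$ mapping to $\widehat V$. The resulting map $S\to V/\m^r$ lifts to $S\to V$ because $V$ is Henselian. So $K_n(V)$ and $K_n(\widehat V)$ have the same image in $K_n(V/\m^r)$. By (i), the same is true of the relative groups.

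(iii): Consider $\{K_n(V/\m^r,\m/\m^r;\Z/p^s)\}_{r,s}$. Fixing $r$ and applying (K1) identifies it with $\bK_n(V)$. Fixing $s$ and applying (K2) identifies it with $\{K_n(V,\m;\Z/p^s)\}_s$. The coefficient sequence now gives $Q_{n+1}(V)\cong\{K_n(V,\m)[p^s]\}_s$, with transition maps given by multiplication by $p$. This pro group vanishes exactly when $K_n(V,\m)\{p\}$ has finite exponent.
\end{proof}

\begin{remark}\label{ss}
We collect here what is needed to pass to Galois cohomology. Let $\Lambda$ be $\Z/p^s$ or $D$, and let $U$ be a smooth $\Q$-variety or the spectrum of a field of characteristic zero. In the motivic spectral sequence \cite{Le}, \cite[\S VI.4]{We}, the motivic cohomology group of degree $a$ and weight $j$ contributes to $K_{2j-a}(U;\Lambda)$, and the differentials raise $a$ by at least $3$. By the theorem of Rost and Voevodsky, this group is the \'etale cohomology $H^a(U,\Lambda(j))$ when $a\le j$. For a field it vanishes when $a>j$. So there are edge maps, natural in $U$ and $\Lambda$,
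\begin{gather*}
c_0:K_{2j}(U;\Lambda)\to H^0(U,\Lambda(j)),\qquad c_1:K_{2j-1}(U;\Lambda)\to H^1(U,\Lambda(j)),\\
c_2:K_{2j}(U;\Lambda)\supseteq\ker c_0\to H^2(U,\Lambda(j+1))\qquad(j\ge1).
\end{gather*}
On fields the spectral sequence is compatible with transfers and, up to sign, with multiplication by units. If $\cd_pF\le3$, then $c_2$ is bijective. If $\cd_pF\le2$, then in addition $c_1$ is bijective and $c_0$ is surjective.

Now let $V$ be complete of mixed characteristic, with fraction field $F$ and residue field $k$. If $k$ is perfect then $\cd_pF\le2$. If $[k:k^p]\le p^d$, then (K3) and localisation give
\begin{equation}\label{ident}
K_n(V,\m;\Lambda)=K_n(V;\Lambda)=K_n(F;\Lambda)\qquad(n\ge d+2).
\end{equation}
Finally, if $E/F$ is finite, the transfer $K(\roi_E)\to K(V)$ preserves the classes which vanish on the residue field, with or without coefficients. Indeed, filtering by powers of $\m_E$ shows that the reduction of $\Tr(x)$ is $e(E/F)$ times the transfer of the reduction of $x$.
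\end{remark}

\section{Counterexamples}\label{s2}
In this section we prove that (ii) implies (iii) in theorem \ref{main}.

\subsection{Cartier-finite fields}
For a field $l\supseteq\overline\F_p$, let $\Omega_l^\rat\subseteq\Omega^1_l$ be the subgroup generated by the forms $f(b)\,db$, where $b\in l$ is transcendental over $\F_p$ and $f\in\overline\F_p(T)$. It is an $\overline\F_p$-space of closed forms. It is stable under $C$, and it contains $dl$ and $\dlog l^\times$.

\begin{lemma}\label{cartier}
A field $k$ is Cartier-finite if and only if $\Omega^1_l=\Omega^\rat_l$ for every finite extension $l$ of $k\overline\F_p$. If $k$ is Cartier-finite and imperfect, then $\bigcap_mk^{p^m}$ is algebraic over $\F_p$.
\end{lemma}
\begin{proof}
Such a field $l$ is a union of finite extensions $k'$ of $k$ over which it is separable. Hence $[l:l^p]=[k:k^p]$ and $\Omega^1_l=\bigcup\Omega^1_{k'}$.

Suppose that $\Omega^1_l=\Omega^\rat_l$. Then all $1$-forms are closed, so $[l:l^p]\le p$. A rational form on a proper smooth curve over a finite field has finite orbit, since $C$ does not increase the order of poles. So all elements of $\Omega_l^\rat$ have finite orbit.

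Conversely, a form with finite orbit lies in a finite-dimensional $C$-stable $\overline\F_p$-subspace of $\Omega^1_l$. As $C$ is $p^{-1}$-linear, this subspace is the sum of a part spanned by fixed vectors and a part on which $C$ is nilpotent. Fixed forms are logarithmic, by Cartier's theorem. Since $\ker C=dl$ and $C(t^p\dlog b)=t\dlog b$, induction shows that $\ker C^m$ is generated by the forms $b^{p^j}\dlog b$ with $j<m$. So both parts lie in $\Omega_l^\rat$.

For the last claim, take $t\in\bigcap_mk^{p^m}$ and $b\in k\setminus k^p$. Then $C^m(t\dlog b)=t^{1/p^m}\dlog b$, and finiteness of this orbit makes $t$ algebraic.
\end{proof}

\begin{example}
The argument about poles shows that fields of transcendence degree one over $\F_p$ are Cartier-finite. With the lemma, it follows that a field finitely generated over a perfect field is Cartier-finite if and only if it is perfect or has transcendence degree one over $\F_p$. Over $\F_p((t))$, the form $\sum_jt^{p^{j^2}}\dlog t$ has infinite orbit.
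\end{example}

\subsection{Classes killed by constants}
The first lemma restricts the cohomology classes that can come from integral $K$-theory.

\begin{lemma}\label{weight}
Let $F$ be a field of characteristic zero, let $a\in\{1,2\}$ and $j>a$, and let $x\in K_{2j-a}(F)$. Then $c_a(x)\in H^a(F,\Z/p(j))$ is defined, and it vanishes over $F\overline\Q$.
\end{lemma}
\begin{proof}
The class $x$ comes from a smooth $\Q$-variety $U$. If $a=2$, then $\varprojlim_sH^0(U,\Z/p^s(j-1))=0$, so $c_0(x)=0$ modulo every $p^s$. In both cases the classes $c_a(x)$ modulo $p^s$ therefore define a $G_\Q$-invariant element of $H^a(U_{\overline\Q},\Z_p(j))$. By Deligne's theorem \cite{De}, the weights of $H^a(U_{\overline\Q},\Q_p)$ are at most $2a<2j$. So this element is torsion.

If $a=1$ it is zero, as $H^1(U_{\overline\Q},\Z_p)$ is torsion-free. If $a=2$, its image in the torsion-free Tate module of $\Br(U_{\overline\Q})$ is zero. Its reduction modulo $p$ then comes from the Picard group, and so it vanishes on pulling back to a field.
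\end{proof}

For the rest of the section, $k$ is any field of characteristic $p$ and $R$ is a Cohen ring of $k$. Put
\[V=R[\zeta_3],\quad\pi=1-\zeta_3,\quad F=\Frac V,\quad F'=F\Q_p^\ur,\quad F_0=\Q_p^\ur(\zeta_3).\]
The field $F'$ is Henselian, with valuation $v$, uniformiser $\pi$ and residue field $l=k\overline\F_p$. Its valuation ring is $R'[\zeta_3]$, where $R'=R\Z_p^\ur$. Since $v(p)\ge2$, we have $R'[\zeta_3]/\pi^2=l[\pi]/\pi^2$. Writing
\[x\pi^{-v(x)}\equiv\bar x\,(1+\lambda(x)\pi)\pmod{\pi^2}\]
defines homomorphisms $x\mapsto\bar x\in l^\times$ and $x\mapsto\lambda(x)\in l$ on $F'^\times$.

\begin{lemma}\label{symbol}
The formula $\rho\{x,y\}=\lambda(x)\dlog\bar y-\lambda(y)\dlog\bar x$ defines a homomorphism $\rho:K_2(F')/p\to\Omega^1_l/dl$. Furthermore:
\begin{enumerate}
\item If $x\in F'^\times/p$ vanishes over $F^c$, then $\lambda(x)\in\overline\F_p$.
\item If $z\in K_2(F')/p$ vanishes over $F^c$, then $\rho(z)\in\Omega_l^\rat/dl$.
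\end{enumerate}
\end{lemma}
\begin{proof}
The formula is bimultiplicative and antisymmetric, and it vanishes on $(x,-x)$. To check the Steinberg relation we may therefore assume that $v(x)>0$, or that $x$ and $1-x$ are both units. If $v(x)\ge2$, both terms vanish. If $v(x)=1$, then $\lambda(1-x)=-\bar x$ and the value is $d\bar x$. If both are units, then $\lambda(1-x)=-\bar x\lambda(x)/(1-\bar x)$ and the two terms cancel.

Any finite extension $L/F_0$ is given by an Eisenstein polynomial, and this remains Eisenstein over $F'$. Hence $F'\otimes_{F_0}L=F'L$ is a field with residue field $l$, and a uniformiser $\pi_L$ of $L$ is one of $F'L$. In particular $G:=\Gal(F^c/F')$ equals $G_{F_0}$, which has cohomological dimension one. By inflation--restriction, the element $x$ in (i) comes from $F_0^\times$. This proves (i).

By the Hochschild--Serre spectral sequence, the kernel of $H^2(F',\Z/p)\to H^2(F^c,\Z/p)$ is $H^1(G,F^{c\times}/p)$. Choose representatives $g\in R'$ of $l^\times$, using roots of unity for $\overline\F_p^\times$. By Hensel's lemma, $(F'L)^\times/p$ is generated by $\pi_L$, the elements $g$, and the elements $1+\pi_L^jg$ with $j\ge1$. Each of these generators $y$ lies in $L(g)$ for a single $g$. As $L$ varies, they give a surjection $\bigoplus\F_p[G/G_L]\to F^{c\times}/p$, which remains surjective after applying $H^1(G,-)$. By Shapiro's lemma, our kernel is thus generated by the classes
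\[\cores_{F'L/F'}(x\cup y),\qquad x\in H^1(L,\Z/p),\quad y\in L(g)^\times.\]
Since $F'\otimes_{F_0(g)}L(g)=F'L$, such a class comes from $K_2(F_0(g))/p$.

If $g$ is a root of unity, then $\rho$ kills this group. Otherwise $\bar g$ is transcendental, and every $y\in F_0(g)^\times$ is a power of $\pi$ times a quotient of two primitive polynomials in $g$ over $\roi_{F_0}$. Then $\bar y$ and $\lambda(y)$ lie in $\overline\F_p(\bar g)$, and (ii) follows.
\end{proof}

\subsection{Norms from the cyclotomic tower}
\begin{proposition}\label{neg}
Let $h\ge1$. If $k$ is not algebraic over $\F_p$, then $Q_{2h+1}(V)\ne0$. If $\Omega^1_l\ne\Omega^\rat_l$, then $Q_{2h+2}(V)\ne0$.
\end{proposition}
\begin{proof}
For $m\ge3$, the discrete valuation ring $V_m=R[\zeta_m]$ is free of rank $q=p^{m-3}$ over $V$. Remark \ref{ss} provides $\beta\in K_{2h}(\Z_p[\zeta_m];\Z/p^m)$ such that $c_0(\beta)$ generates $\Z/p^m(h)$. Given $t\in R$, set
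\[u=1-t+t\zeta_m\in V_m^\times,\qquad\xi_m=\Tr_{V_m/V}(\beta\cdot u)\in K_{2h+1}(V;\Z/p^m).\]
The residue of $u$ is $1$, so $\xi_m$ vanishes on $k$ and lifts to $K_{2h+1}(V,\m;\Z/p^m)$. Modulo $p$ the class $c_0(\beta)$ is defined over $F$. By the projection formula, $c_1(\xi_m)\in F^\times/p$ is therefore an $\F_p^\times$-multiple of the class of
\[N(u)=(1-t)^q-(-t)^q\zeta_3\equiv1-t^q\pi\pmod p.\]
Thus $\overline{N(u)}=1$ and $\lambda(N(u))=-\bar t^{\,q}$.

If $k$ is not algebraic, choose $t$ with $\bar t$ transcendental. By lemmas \ref{weight} and \ref{symbol}(i), the reduction of $\xi_m$ modulo $p$ does not come from $K_{2h+1}(F)$. This holds for every $m$, so $Q_{2h+1}(V)\ne0$ by proposition \ref{cont}(iii).

Now suppose that $\Omega^1_l\ne\Omega_l^\rat$. Since $\Omega^1_k$ spans $\Omega^1_l$ over $\overline\F_p$, there are $t,b\in R^\times$ with $\bar t\dlog\bar b\notin\Omega_l^\rat$. The class $\xi_m\cdot b$ lifts to $K_{2h+2}(V,\m;\Z/p^m)$. Modulo $p$, its image under $c_2$ is an $\F_p^\times$-multiple of $\{N(u),b\}$, and
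\[\rho\{N(u),b\}=-\bar t^{\,q}\dlog\bar b.\]
This form is not in $\Omega_l^\rat$, because $C^{m-3}$ carries it to $-\bar t\dlog\bar b$. We conclude as before, using lemma \ref{symbol}(ii).
\end{proof}

\begin{proof}[Proof of theorem \ref{main}, (ii)$\Rightarrow$(iii)]
Suppose that (iii) fails. If $n$ is even, apply the proposition to $k$. If $n$ is odd, apply it to a finite extension $k'$ of $k$ such that $l=k'\overline\F_p$ has $\Omega^1_l\ne\Omega^\rat_l$; one exists by lemma \ref{cartier}. In both cases $Q_{n+1}(V)\ne0$, and lemma \ref{reduce}(ii) gives the required ring.
\end{proof}

\section{Short exact sequences for Henselian rings}\label{s3}
\subsection{Classes from number fields}
The first goal is the following source of integral classes.

\begin{proposition}\label{number}
Any finite extension $F$ of $\Q_p$ contains a number field $M$ such that
\[c_1:K_{2i-1}(\roi_M)\otimes\Z_p\to H^1(F,\Z_p(i))\]
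is surjective for all $i\ge2$.
\end{proposition}

Assume for now that $\zeta_1\in F$. Choose a dense, totally imaginary number field $L\subset F$ containing $\zeta_1$, with $[L:\Q]\ge2[F:\Q_p]+2$. This is possible by Krasner's lemma, adjoining square roots of negative integers if necessary. Let $v$ be the place with $L_v=F$, and write $H_w=L_w^\times/p$ for each finite place $w$.

\begin{lemma}\label{kummer}
For any $\delta_v\in H_v$, there are a finite set $S$ of finite places, containing those above $p$, and an element $d\in\roi_{L,S}^\times/p$, such that:
\begin{enumerate}
\item $d_v=\delta_v$, and $d_w\ne0$ for all $w\in S\setminus\{v\}$.
\item If $x\in\roi_{L,S}^\times/p$ and $x_w\in\F_pd_w$ for all $w\in S\setminus\{v\}$, then $x\in\F_pd$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $S_0$, containing the places above $p$, such that $\roi_{L,S_0}$ is principal. Put $U=\roi_{L,S_0}^\times/p$ and $H=\bigoplus_{w\in S_0}H_w$. The sum of the Hilbert symbols is a perfect pairing on $H$. The map $U\to H$ is injective, since $L$ has no non-trivial unramified abelian extension split at $S_0$.

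Extend $\delta_v$ to $\delta\in H$ with $\delta_w\ne0$ for $w\ne v$, and set $Y=\bigoplus_{w\in S_0\setminus\{v\}}H_w/\F_p\delta_w$. Then
\[\dim U=|S_0|+\tfrac12[L:\Q],\qquad\dim Y=|S_0|-1+[L:\Q]-[F:\Q_p]\ge\dim U.\]
Let $U_0$ and $Z$ be the kernel and cokernel of $U\to Y$, and let $t=\dim U_0$. Thus $\dim Z\ge t$. The group $H$ surjects onto $Z$ and, through the pairing, onto the dual $U_0^\vee$. A vector space is never the union of two proper subspaces. So we can choose $h_1,\dots,h_t\in H$, one at a time, whose images are linearly independent both in $Z$ and in $U_0^\vee$. Put $h_0=\delta-h_1-\dots-h_t$.

By Dirichlet's theorem for ray classes, there are pairwise non-associate prime elements $\pi_0,\dots,\pi_t$ of $\roi_{L,S_0}$ with images $h_0,\dots,h_t$ in $H$. Let $S$ consist of $S_0$ and these primes, and let $d=\pi_0\cdots\pi_t$. Then (i) holds.

Let $x$ be as in (ii). After modifying it by a power of $d$, we have $x=u\pi_1^{e_1}\cdots\pi_t^{e_t}$ with $u\in U$. Its image in $Y$ is zero. Independence in $Z$ gives $e_j\equiv0\bmod p$, so $x=u\in U_0$. At the prime $\pi_j$ the element $u$ is a unit lying in $\F_pd$, and hence it is a local $p$-th power. Hilbert reciprocity for $(u,\pi_j)$ now shows that $u$ pairs trivially with $h_j$. As $h_1,\dots,h_t$ span $U_0^\vee$, the element $u$ is trivial.
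\end{proof}

\begin{proof}[Proof of proposition \ref{number}]
Continue to assume that $\zeta_1\in F$. As coefficient ring take $O=\Z_p[\zeta_1]$, with uniformiser $\varpi=1-\zeta_1$. A character $\psi:G_L\to1+\varpi O$ has a leading term
\[\bar\psi=(\psi-1)/\varpi\bmod\varpi\ \in\ H^1(L,\F_p)=L^\times/p.\]
The leading term $\eta$ of $\kappa^{1-i}$ is zero if $p$ is odd, and depends only on the parity of $i$ if $p=2$. Apply the lemma with $\delta_v=\eta_v$, and let $G_S$ be the Galois group of the maximal extension of $L$ unramified outside $S$. There is a unique $\chi:G_S\to\mu_p\subset O^\times$ such that $\psi=\chi^{-1}\kappa^{1-i}$ has leading term $d$. It is trivial at $v$, so the extension $L'/L$ that it cuts out embeds in $F$.

Let $T=O(i)\otimes\chi$. Its Cartier dual is $W=(O[1/p]/O)\otimes\psi$. Let $\Gamma$ be $G_S$, or $G_{L_w}$ for some $w\in S\setminus\{v\}$. Then $\bar\psi|_\Gamma\ne0$, so $W^\Gamma=W[\varpi]=\F_p$. The sequence $0\to\F_p\to W\xrightarrow{\varpi}W\to0$ therefore gives
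\[H^1(\Gamma,W)[\varpi]=H^1(\Gamma,\F_p)/\F_pd.\]
Since $H^1(G_S,\F_p)=\roi_{L,S}^\times/p$, part (ii) of the lemma says that
\[H^1(G_S,W)\to\bigoplus_{w\in S\setminus\{v\}}H^1(L_w,W)\]
is injective on $\varpi$-torsion. Hence it is injective. Dually, in the exact Poitou--Tate sequence \cite[\S8.6]{NSW}
\[H^1(G_S,T)\to\bigoplus_{w\in S}H^1(L_w,T)\to H^1(G_S,W)^\vee,\]
the summands with $w\ne v$ already surject onto the last group. It follows that $H^1(G_S,T)$ surjects onto $H^1(F,T)=H^1(F,\Z_p(i))\otimes O$.

This surjection factors through $H^1(\roi_{L',S},\Z_p(i))\otimes O$. So $H^1(\roi_{L',S},\Z_p(i))\to H^1(F,\Z_p(i))$ is surjective. Because $L'$ is totally imaginary, $c_1$ identifies its source with $K_{2i-1}(\roi_{L'})\otimes\Z_p$ \cite[V.6.8, VI.8.2]{We}. We take for $M$ the compositum of the fields $L'$ attached to the two parities of $i$.

If $\zeta_1\notin F$, let $M'$ be a solution for $F(\zeta_1)$. Choose a number field $M\subset F$ so large that $M'\subseteq M(\zeta_1)$ and $M(\zeta_1)\otimes_MF=F(\zeta_1)$. Corestriction from $F(\zeta_1)$ to $F$ is surjective, the degree being prime to $p$. Taking transfers shows that $M$ is a solution for $F$.
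\end{proof}

From now on $L$ denotes a finite extension of $\Q_p$. For $i\ge2$, local duality identifies $H^2(L,\Z_p(i))$ with the finite group of coinvariants $\Z_p(i-1)_{G_L}$. The higher $K$-groups of the residue field of $L$ are finite, so the proposition gives an exact sequence
\begin{equation}\label{local}
K_{2i-1}(\roi_L,\m_L)\otimes D\to H^1(L,D(i))\xrightarrow{\partial}H^2(L,\Z_p(i))\to0.
\end{equation}

\subsection{Even degrees}
In the rest of this section, $(V,\m)$ is a complete discrete valuation ring of mixed characteristic, with fraction field $F$ and residue field $k$. We will use the identity
\[K_n(V,\m)\{p\}=\Coker\big(K_{n+1}(V,\m)\otimes D\to K_{n+1}(V,\m;D)\big).\]
As $F$ is discretely valued, its wild inertia group contains an element $\tau$ such that $\kappa(\tau)$ has infinite order. We fix such a $\tau$.

\begin{proposition}\label{even}
If $k$ is algebraic over $\F_p$ and $i\ge2$, then $K_{2i-2}(V,\m)\{p\}$ has finite exponent.
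\end{proposition}
\begin{proof}
The field $F$ is finite over $W(k)[1/p]$. By Krasner's lemma it is the completion of the union of the finite extensions $L$ of $\Q_p$ that it contains, and it has the same Galois group as this union. By remark \ref{ss},
\[K_{2i-1}(V,\m;D)=H^1(F,D(i))=\varinjlim_LH^1(L,D(i)).\]
So \eqref{local} exhibits our group as a quotient of $\varinjlim_LH^2(L,\Z_p(i))$, and this is killed by $\kappa(\tau)^{i-1}-1\ne0$.
\end{proof}

\subsection{Odd degrees}
Cartier-finiteness enters through the following counterpart of lemma \ref{symbol}(ii).

\begin{lemma}\label{cd}
If $k$ is Cartier-finite, then $\cd_pF^c\le1$. Consequently $\cd_pF\le3$.
\end{lemma}
\begin{proof}
It suffices to show that $\Br(E)[p]$ dies over $E^c$ for every finite extension $E$ of $F(\zeta_1)$. If $k$ is perfect, then $\Br(E)[p]=H^1(k_E,\Z/p)$, and this is killed by any extension whose ramification index is divisible by $p$. The field $E^c$ contains such extensions.

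Suppose that $k$ is imperfect. By lemma \ref{cartier}, $\bigcap_mk_E^{p^m}$ is algebraic over $\F_p$. Under this hypothesis, Epp's theorem \cite{Epp}, \cite[Tag 09F9]{St} gives a finite extension $L/\Q_p$ such that a uniformiser $\pi$ of $L$ is a uniformiser of $EL$. Put $E'=EL\Q_p^\ur$, with residue field $l$.

For $m\ge1$, let $U^m\subseteq K_2(E')/p=\Br(E')[p]$ be generated by the symbols $\{1+\pi^m\roi_{E'},E'^\times\}$. We use the standard description of this filtration \cite[\S4]{BK}. The group $U^m$ vanishes for $m\gg0$, by Hensel's lemma. The quotient by $U^1$ is $K_2(l)/p\oplus l^\times/p$; as $K_2(l)/p\subseteq\Omega^2_l=0$, it is generated by symbols $\{x,\pi\}$. Finally, there are surjective homomorphisms
\[\Omega^1_l\oplus l\to U^m/U^{m+1},\qquad(t\dlog b,\,t')\mapsto\{1+\pi^m\tilde t,\tilde b\}+\{1+\pi^m\tilde t',\pi\},\]
where the tildes denote arbitrary lifts.

Now $\Omega^1_l=\Omega_l^\rat$ by lemma \ref{cartier}. Hence $K_2(E')/p$ is generated by symbols $\{x,\pi\}$ and symbols $\{1+\pi^mf(\tilde b),\tilde b\}$ with $f\in\Q_p^\ur(T)$. The former die over $E^c$ because $\pi$ becomes a $p$-th power. The latter are defined over $\overline\Q_p(\tilde b)\subseteq E^c$, whose Brauer group vanishes by Tsen's theorem.

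The second assertion follows because $\Gal(F^c/F)$ is a closed subgroup of $G_{\Q_p}$.
\end{proof}

\begin{proposition}\label{odd}
If $k$ is Cartier-finite and $i\ge2$, then $K_{2i-1}(V,\m)\{p\}$ has finite exponent.
\end{proposition}
\begin{proof}
By \eqref{ident}, our group is $K_{2i}(F;D)/J$, where $J$ is the image of $K_{2i}(V,\m)\otimes D$. The subgroup $\ker c_0$ of $K_{2i}(F;D)$ has finite index, since $H^0(F,D(i))$ is finite. By the lemma, $c_2$ identifies it with $H^2(F,D(i+1))$. We will show that $\kappa(\tau)^{i-1}-1$ multiplies $\ker c_0$ into $J$.

For a finite Galois extension $L/\Q_p$ and a compositum $E=FL$, define
\[[x,b]=\Tr_{E/F}(x\cdot b)\in\ker c_0,\qquad x\in K_{2i-1}(L;D)=H^1(L,D(i)),\quad b\in E^\times.\]

\emph{Step 1: the classes $[x,b]$ generate $\ker c_0$.} Let $G=G_{\Q_p}$. For any discrete $G$-module $N$ and any $j\ge2$, we have $H^2(G,N\otimes D(j))=0$. Indeed, $N$ is a quotient of a sum of modules $\Z[G/G_L]$, the functor $H^2(G,-)$ is right exact on torsion modules, and $H^2(L,D(j))$ is dual to $H^0(L,\Z_p(1-j))=0$.

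Consider the Hochschild--Serre spectral sequence for the $G$-cover $F\otimes_{\Q_p}\overline\Q_p$ of $F$, with coefficients $D(i+1)$. The cohomology of the cover is coinduced from that of $F^c$, so it vanishes in degrees $\ge2$. In degree $0$ it has the form $N\otimes D(i+1)$. In degree $1$ it is $X\otimes D(i)$, where $X$ is $(F\otimes_{\Q_p}\overline\Q_p)^\times$ modulo torsion. Therefore
\[H^2(F,D(i+1))=H^1(G,X\otimes D(i)).\]
Choose a presentation $0\to N\to\bigoplus\Z[G/G_L]\to X\to0$, in which the fields $L$ are Galois and the generators map to units of $F\otimes_{\Q_p}L$. It remains exact after tensoring with $D(i)$, because $X$ is torsion-free. The vanishing above then shows that $\bigoplus H^1(L,D(i))\to H^2(F,D(i+1))$ is surjective. On the summand attached to a unit $b$, this map is $x\mapsto\pm\cores_{F\otimes L/F}(x\cup b)$. Splitting $F\otimes_{\Q_p}L$ into fields proves the claim.

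\emph{Step 2: if $\partial x=0$, then $[x,b]\in J$.} By \eqref{local} and the divisibility of $D$, it is enough to prove the following. For $x_0\in K_{2i-1}(\roi_L,\m_L)$, some non-zero multiple of $\Tr_{E/F}(x_0\cdot b)\in K_{2i}(F)$ comes from $K_{2i}(V,\m)$.

Write $b^e=p^ju$ with $e\ge1$ and $u\in\roi_E^\times$. The class $x_0\cdot u$ comes from $K_{2i}(\roi_E,\m_E)$. The class $x_0\cdot p\in K_{2i}(L)$ has trivial boundary, and $K_{2i}$ of a finite field is zero, so it comes from $K_{2i}(\roi_L,\m_L)$. Now apply the last part of remark \ref{ss}.

\emph{Step 3: if $b\in1+\m_E$, then $[x,b]\in J$.} As $L'$ runs through the finite unramified extensions of $L$, the groups $H^2(L',\Z_p(i))$ are quotients of the inertia coinvariants of $\Z_p(i-1)$. So they are killed by a fixed $p^s$, and equal $H^2(L',\Z/p^s(i))$. Since $\cd_pL^\ur\le1$, the class $\partial x$ vanishes over some such $L'$. The extension $EL'/E$ is unramified, so the principal unit $b$ is the norm of some $b'\in(EL')^\times$. By the projection formula and step 2, $[x,b]=[x|_{L'},b']\in J$.

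\emph{Step 4.} The element $\tau$ induces an $F$-automorphism of $E$ which preserves $L$, so $[x,b]=[\tau x,\tau b]$. We have $\tau b/b\in1+\m_E$, because $\tau$ lies in wild inertia. We also have $\partial(\tau x)=\kappa(\tau)^{i-1}\partial x$, by local duality. Steps 2 and 3 now give
\[[x,b]\equiv[\tau x,b]\equiv\kappa(\tau)^{i-1}[x,b]\pmod J,\]
and step 1 finishes the proof.
\end{proof}

\begin{proof}[End of the proof of theorem \ref{main}]
Clearly (i) implies (ii), and it remains to show that (iii) implies (i). If $A$ is Henselian, then $\tilde A$ is a product of Henselian discrete valuation rings $V$. Their residue fields are finite over $k$, so they also satisfy (iii). If $V$ contains a field, then $Q_{n+1}(V)=0$ by \cite[Cor.~2.6]{Mo}. Otherwise the same follows from propositions \ref{cont}, \ref{even} and \ref{odd}. Now apply lemma \ref{reduce}(i).
\end{proof}

\section{The non-Henselian case}\label{s4}
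Here the classes generating $\bK_n$ must be found before Henselising. Part (i) of theorem \ref{second} follows from lemma \ref{reduce}(i) and the next result.

\begin{proposition}\label{approx}
Let $B$ be a semi-local Dedekind domain with perfect residue fields. Then $Q_{2i}(B)=0$ for all $i\ge2$.
\end{proposition}
\begin{proof}
By \cite[Cor.~2.6]{Mo} we may assume that $\Frac B$ has characteristic zero. Let $\M$ be the radical of $B$. The group $\bK_{2i}(B)$ is the product of the $\bK_{2i}(V)$, where $(V,\m)$ runs over the completions of $B$ at its maximal ideals.

Call a class in $K_{2i}(V,\m)$ \emph{approximable} if, for each $r$, some element of $K_{2i}(B)$ has the same image in $K_{2i}(V/\m^r)$ and has zero image in the other factors of $K_{2i}(B/\M^r)$. Such an element lifts to $K_{2i}(B,\M)$. Its image in the relative group of $B/\M^r$ is determined by its image in the absolute group, by proposition \ref{cont}(i) or, in residue characteristic zero, by the existence of a coefficient field. So it suffices to show that, for each $V$, the subgroup of approximable classes surjects onto $\bK_{2i}(V)$.

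In residue characteristic zero, $\bK_{2i}(V)$ is generated by symbols with first entry in $1+\m$, by \cite[Prop.~2.5]{Mo} and its proof. These are approximable by the Chinese remainder theorem.

Suppose that the residue characteristic is $p$, and put $F=\Frac V$. As $\{H^0(F,\Z/p^s(i))\}_s=0$, proposition \ref{cont}(iii) and remark \ref{ss} give
\[\bK_{2i}(V)=\{H^2(F,\Z/p^s(i+1))\}_s.\]
Choose $m\ge2$ such that $F(\zeta_{m+1})$ is ramified of degree $p$ over $E=F(\zeta_m)$. This extension splits $\Br(E)[p]$, since the residue field is perfect. So every element of $H^2(E,\Z/p)$ has the form $\{\zeta_m,b\}$. The norms from this extension include a uniformiser and all $p$-th powers, so we may take $b\in1+\m_E$.

Write $\kappa^i(G_{\Q(\zeta_m)})=1+p^e\Z_p$. The cocycle $(\kappa^i-1)/p^e$ defines a class in $H^1(\Z[\zeta_m,1/p],\Z_p(i))$, whose reduction modulo $p$ cuts out $\Q(\zeta_{m+1})$. By \cite[V.6.8, VI.8.2]{We}, there is therefore $x\in K_{2i-1}(\Z[\zeta_m])$ such that $c_1(x)$ is the class of $\zeta_m$ modulo $p$. The classes $c_2(x\cdot b)$, for $b\in1+\m_E$, thus generate $H^2(E,\Z/p(i+1))$. Since the cohomological dimension is at most two, they generate $H^2(E,\Z/p^s(i+1))$ for every $s$, and corestriction to $F$ is surjective. Hence the classes $\Tr_{\roi_E/V}(x\cdot b)$ generate $\bK_{2i}(V)$.

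These classes are approximable. Indeed, let $B'$ be the integral closure of $B$ in $(\Frac B)(\zeta_m)$. It is finite and free over $B$, and $\roi_E$ is one of its completions. Choose $b'\in B'^\times$ whose image in $B'/\M^rB'$ is $b$ in the corresponding factor and $1$ in all the others. By base change, $\Tr_{B'/B}(x\cdot b')$ has the required images.
\end{proof}

\begin{proof}[Proof of theorem \ref{second}(ii)]
By theorem \ref{main} we may assume that $k$ is algebraic, and so countable. Let $V=R[\zeta_3]$ be as in section \ref{s2}, and write $n=2h$. The residue classes of $V$ are uncountable. So we can choose a uniformiser and lifts of all the elements of $k$ which together are algebraically independent over $\Q$. Let $F_1$ be the field that they generate. Then $V_1=V\cap F_1$ is a discrete valuation ring with completion $V$. By lemma \ref{reduce}(ii), it suffices to show that $Q_{2h+1}(V_1)\ne0$.

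Suppose otherwise, and consider the classes $\xi_m$ of proposition \ref{neg} with $t=1$. For large $m$, the reduction of $\xi_m$ modulo $p$ comes from $K_{2h+1}(F_1)$. Since $F_1/\Q$ is purely transcendental, lemma \ref{weight} and inflation--restriction show that $c_1(\xi_m)$ comes from $\Q(\zeta_1)^\times/p$.

However, $\lambda(c_1(\xi_m))\ne0$, while $\lambda$ vanishes on $\Q_p(\zeta_1)^\times$. The vanishing is clear on units. If $p$ is odd, it holds for the uniformiser $1-\zeta_1$ because $1-\zeta_1\equiv\pi^{p^2}\bmod p$ and $v(p)\ge p^2+2$. If $p=2$, the uniformiser $2=(\zeta_3+\zeta_3^{-1})^2$ is a square in $V$.
\end{proof}

\begin{proof}[Proof of theorem \ref{second}(iii)]
The ring $\tilde A\otimes_AA^h$ is a product of Henselian discrete valuation rings $V$. If $V$ has characteristic zero, then $F=\Frac\widehat V$ is finite over $\Q_p$. Let $M\subset F$ be given by proposition \ref{number}. Then $\roi_M\subset V$, since $\Frac V$ is algebraically closed in $F$.

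Write $A^h$ as the filtered colimit of local, essentially \'etale $A$-algebras $A'$ with the same residue field. Each $A'$ is admissible, with normalisation $\tilde A\otimes_AA'$. For large $A'$ this normalisation is a product of discrete valuation rings $V'$, one for each $V$, and $V'$ contains $\roi_M$ whenever it has characteristic zero. By lemma \ref{reduce}(i), proposition \ref{approx} and \cite[Cor.~2.6]{Mo}, it remains to show that $Q_{2i-1}(V')=0$ for such $V'$ and all $i\ge2$.

Since $H^2(F,\Z_p(i))$ is finite, we have
\begin{equation}\label{finite}
\bK_{2i-1}(V')=\{H^1(F,\Z/p^s(i))\}_s=\{H^1(F,\Z_p(i))/p^s\}_s.
\end{equation}
The group $K_{2i-1}(\roi_M)$ surjects onto this pro group. So does its subgroup of classes vanishing on the residue field of $V'$, because that subgroup has finite index prime to $p$. These classes lift to the relative group of $V'$.
\end{proof}

\begin{example}
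The \'etale extension is needed even for very simple rings. The group $K_3(\Q)$ is finite, whereas $H^1(\Q_p,\Z_p(2))$ has rank one. So \eqref{finite}, applied to $\Z_{(p)}$, shows that $Q_3(\Z_{(p)})\ne0$. By lemma \ref{reduce}(ii), (I$_2$) fails for $\Z_{(p)}[x]/(x^2-p^sx)$ when $s\gg0$.
\end{example}

\begin{thebibliography}{99}\small
\bibitem{BK} S.~Bloch and K.~Kato, $p$-adic \'etale cohomology, \emph{Publ. Math. IH\'ES} 63 (1986).
\bibitem{CMM} D.~Clausen, A.~Mathew and M.~Morrow, $K$-theory and topological cyclic homology of henselian pairs, \emph{J. Amer. Math. Soc.} 34 (2021); arXiv:1803.10897.
\bibitem{De} P.~Deligne, La conjecture de Weil II, \emph{Publ. Math. IH\'ES} 52 (1980).
\bibitem{Epp} H.~Epp, Eliminating wild ramification, \emph{Invent. Math.} 19 (1973).
\bibitem{GH1} T.~Geisser and L.~Hesselholt, On the $K$-theory and topological cyclic homology of smooth schemes over a discrete valuation ring, \emph{Trans. Amer. Math. Soc.} 358 (2006).
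\bibitem{GH2} T.~Geisser and L.~Hesselholt, On the relative and bi-relative algebraic $K$-theory of rings of finite characteristic, \emph{J. Amer. Math. Soc.} 24 (2011).
\bibitem{GL} T.~Geisser and M.~Levine, The $K$-theory of fields in characteristic $p$, \emph{Invent. Math.} 139 (2000).
\bibitem{HS} T.~Hiranouchi and R.~Sugiyama, Divisibility and torsion in higher Chow groups over arithmetic fields, arXiv:2609.11178.
\bibitem{Kr} A.~Krishna, On $K_2$ of one-dimensional local rings, \emph{$K$-Theory} 35 (2005).
\bibitem{KM} A.~Krishna and M.~Morrow, Analogues of Gersten's conjecture for singular schemes, \emph{Selecta Math.} 23 (2017); arXiv:1508.05621.
\bibitem{Le} M.~Levine, The homotopy coniveau tower, \emph{J. Topology} 1 (2008).
\bibitem{MR} B.~Mazur and K.~Rubin, Ranks of twists of elliptic curves and Hilbert's tenth problem, \emph{Invent. Math.} 181 (2010).
\bibitem{Me} A.~Merkurjev, On the torsion in $K_2$ of local fields, \emph{Ann. of Math.} 118 (1983).
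\bibitem{Mo} M.~Morrow, $K$-theory of one-dimensional rings via pro-excision, arXiv:1211.1533.
\bibitem{Mo2} M.~Morrow, A singular analogue of Gersten's conjecture and applications to $K$-theoretic ad\`eles, arXiv:1208.0931.
\bibitem{Mo3} M.~Morrow, Pro unitality and pro excision in algebraic $K$-theory and cyclic homology, \emph{J. reine angew. Math.} 736 (2018).
\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.
\bibitem{So} C.~Soul\'e, On higher $p$-adic regulators, in \emph{Algebraic $K$-theory, Evanston 1980}, Lecture Notes in Math. 854.
\bibitem{St} The Stacks Project Authors, \emph{The Stacks Project}.
\bibitem{Su2} A.~Suslin, Torsion in $K_2$ of fields, \emph{$K$-Theory} 1 (1987).
\bibitem{We} C.~Weibel, \emph{The $K$-book}, Grad. Stud. Math. 145, Amer. Math. Soc., 2013.
\end{thebibliography}
\end{document}
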